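\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\btQ}{\tilde{\mathbf{Q}}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bI}{\mathbf{I}}

\begin{document}

\title[Self-characterisation of the limiting Horn inequalities]{A short proof of the self-characterisation of the limiting Horn inequalities}
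\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnston and McSwiggen proved that the asymptotic Horn system, which records the limiting spectra of Hermitian matrices $A+B=C$, is cut out by integral inequalities indexed by its own points. Their proof rests on the solution of Horn's problem by Klyachko and by Knutson and Tao, and on a lattice approximation theorem. We give a short proof that assumes neither.

Two lemmas of linear algebra, combined by conjugating partitions, give a Horn recursion for the relaxed relation $A+B\le C$. This relation survives rounding of eigenvalues, which makes the passage to the limit quick. One more lemma yields Horn's recursion in its original form, together with the approximation and redundancy theorems of Johnston and McSwiggen. We also correct an endpoint convention in their statement.
\end{abstract}

\maketitle

\section{Introduction}

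\subsection{Background}

Which triples of vectors are the spectra of Hermitian matrices $A$, $B$ and $A+B$? Horn \cite{Ho} proposed a recursive answer, which was confirmed through the work of Klyachko \cite{Kly} and of Knutson and Tao \cite{KT}. To state it, we list eigenvalues in \emph{nondecreasing} order, as we do throughout, and for a subset $I=\{j_1<\dots<j_r\}$ of $[n]=\{1,\dots,n\}$ we put $\lambda(I)=(j_1-1,\dots,j_r-r)$.

\begin{thm}[\cite{Kly,KT}]\label{thm:horn}
For nondecreasing $\alpha,\beta,\gamma\in\R^n$, the following are equivalent:
\begin{enumerate}
\item They are the spectra of Hermitian matrices $A$, $B$ and $A+B$.
\item $\sum_j\alpha_j+\sum_j\beta_j=\sum_j\gamma_j$, and for all $1\le r<n$ and $(I,J,K)\in T^n_r$,
\[
\sum_{j\in I}\alpha_j+\sum_{j\in J}\beta_j\le\sum_{j\in K}\gamma_j.
\]
\end{enumerate}
Here $T^n_r$ is defined recursively as the set of triples of $r$-element subsets of $[n]$ for which $(\lambda(I),\lambda(J),\lambda(K))$ satisfies condition \textup{(2)} in dimension $r$.
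\end{thm}

Large-$n$ forms of these \textbf{Horn inequalities} were studied by Bercovici and Li \cite{BL}. Johnston and McSwiggen \cite{JM} then showed that the recursion becomes a fixed-point property in the limit: the limiting spectra are exactly the solutions of a system of inequalities indexed by the limiting spectra. This \emph{self-characterisation theorem} is our subject.

The proof in \cite{JM} has two substantial parts. One is Theorem \ref{thm:horn}, which is quoted. The other approximates a limiting spectrum by elements of $T^n_r$. Since rounding destroys the relation $A+B=C$, this requires a perturbation by a strictly feasible triple, a repair of the trace, and diagonal arguments at the boundary.

We avoid both parts by working with the relation $A+B\le C$. For this relation the recursion follows from a dimension count and a minimisation, and approximation amounts to rounding $A$ and $B$ down and $C$ up. We use nothing beyond the spectral theorem, Weyl's monotonicity principle for eigenvalues and basic integration. Theorem \ref{thm:horn} is not assumed, and is recovered at the end.

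Several other routes to Theorem \ref{thm:horn} are known. Derksen and Weyman \cite{DW} and Crawley-Boevey and Gei{\ss} \cite{CG} use quiver representations, and Belkale \cite{Bel} uses intersections of Schubert varieties; see also \cite{BVW}. Recently Moitra, Postnikov and Woodruff \cite{MPW} gave an elementary proof that Hermitian triples correspond to honeycombs, from which the recursion follows by way of puzzles and saturation. The relaxed relation was treated by Friedland \cite{Fr} and Fulton \cite{Fu2}, building on the solution for $A+B=C$.

Our ingredients have precedents in this literature. The link between Hermitian sums and semistable filtrations is due to Klyachko and Totaro; see \cite[\S7]{Fu}. Arguing with the kernel and image of a homomorphism, as in Lemma \ref{lem:count}, is familiar from Schofield \cite{Sch} and Belkale \cite{Bel}. Lemma \ref{lem:min} minimises the squared norm of a moment map, following Kirwan \cite{Kir} and Ness \cite{Ne}, and its use of the second variation is close to that of Vergne and Walter \cite{VW}. What we have not found elsewhere is the observation that these two lemmas and conjugation of partitions suffice by themselves to close the recursion (Proposition \ref{prop:conj}). In the limiting argument, averaging comes from \cite{BL,JM}, while the continuity lemma and the direct sum used at the endpoint are adapted from \cite{JM}. All of these steps are proved below.

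\subsection{Overview}

Section \ref{sec:results} fixes notation and states the results. Section \ref{sec:finite} proves the finite-dimensional recursion. Section \ref{sec:proofs} passes to the limit. The proof of the self-characterisation theorem is complete at the end of Section \ref{sec:SCproof}, and the remaining subsection deduces the other results.

\section{Main results}\label{sec:results}

\subsection{Definitions}

We identify a probability measure on $\R$ of finite mean with its \textbf{quantile function}, the nondecreasing $Q\in L^1(0,1)$ that pushes Lebesgue measure forward to it. The Wasserstein distance $W_1$ is then the $L^1$ distance, and limits are taken in this metric. The quantile function of an $n$-by-$n$ Hermitian matrix equals its $j$th eigenvalue on $((j-1)/n,j/n)$. We write $Q^n$ for the function obtained by averaging $Q$ over each of these $n$ intervals. Then $Q^n\to Q$, since averaging is an $L^1$ contraction and the convergence is clear for continuous functions on $[0,1]$. Bold letters denote triples, on which operations act entrywise.

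\begin{definition}
Let $\HH_n$ (resp.\ $\MM_n$) be the set of triples of quantile functions of $n$-by-$n$ Hermitian matrices with $A_1+A_2=A_3$ (resp.\ $A_1+A_2\le A_3$). Let $\HH(\R)$ be the closure of $\bigcup_n\HH_n$. The \textbf{asymptotic Horn system} $\HH[0,1]$ consists of the triples in $\HH(\R)$ whose measures are supported in $[0,1]$. The set $\HH[0,1)$ is defined likewise.
\end{definition}

For a triple $\btQ$ with values in $[0,1]$, put $\eta_{\btQ}=1-\max_i\sup\tQ_i$. Let $\bt=(t,t,t)$, and define
\[
\EE(\bQ,\btQ)=\int_0^1\Big(Q_3(\tQ_3(t))-Q_1(\tQ_1(t))-Q_2(\tQ_2(t))\Big)\,\mathrm{d}t,
\qquad \tr(\bQ)=\EE(\bQ,\bt).
\]
A positive semidefinite matrix of trace zero vanishes, so $\HH_n=\{\bQ\in\MM_n:\tr(\bQ)=0\}$. Scaling the matrices shows that $\HH(\R)$ is closed under multiplication by nonnegative constants.

For an $r$-element set $I\subseteq[n]$, let $Q_{I,n}$ be the quantile function of a matrix with spectrum $\lambda(I)/n$, and write $\bQ_{I,J,K,n}=(Q_{I,n},Q_{J,n},Q_{K,n})$. Every nondecreasing vector in $\{0,\dots,n-r\}^r$ is $\lambda(I)$ for exactly one $I$. The map $t\mapsto Q_{I,n}(t)+rt/n$ sends $((a-1)/r,a/r)$ affinely onto $((j_a-1)/n,j_a/n)$. Hence, if $\alpha,\beta,\gamma\in\R^n$ list the values of the three functions in $\bQ^n$, then
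\begin{equation}\label{eq:dictionary}
r\,\EE\Big(\bQ,\bQ_{I,J,K,n}+\frac rn\bt\Big)=\sum_{j\in K}\gamma_j-\sum_{j\in I}\alpha_j-\sum_{j\in J}\beta_j.
\end{equation}

\subsection{The self-characterisation theorem}

When $\mu>0$, the number $\EE(\bQ,\btQ+\mu\bt)$ depends only on the class of $\bQ$ in $L^1$ (see Lemma \ref{lem:cont}). When $\mu=0$ it depends on point values, which must be specified. For bounded $\bQ$ we allow either of two conventions:
\begin{itemize}
\item[(L)] Each $Q_i$ is left-continuous on $(0,1]$, and $Q_i(0)=Q_i(0+)$.
\item[(R)] Each $Q_i$ is right-continuous on $[0,1)$, $Q_i(1)=Q_i(1-)$ for $i=1,2$, and $Q_3(1)=Q_1(1)+Q_2(1)$.
\end{itemize}

\begin{thm}[Self-characterisation, {\cite[\S2.4]{JM}}]\label{thm:SC}
Let $\bQ$ be a triple of integrable quantile functions with $\tr(\bQ)=0$.
\begin{enumerate}
\item $\bQ\in\HH(\R)$ if and only if $\EE(\bQ,\btQ+\mu\bt)\ge0$ for all $\btQ\in\HH[0,1)$ and $0<\mu\le\eta_{\btQ}$.
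\item Suppose that the measures of $\bQ$ are supported in $[0,1]$, and adopt \textup{(L)} or \textup{(R)}. Then $\bQ\in\HH[0,1]$ if and only if $\EE(\bQ,\btQ+\mu\bt)\ge0$ for all $\btQ\in\HH[0,1]$ and $0\le\mu\le\eta_{\btQ}$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:endpoint}
The definitions in \cite{JM} give right-continuous functions with $Q_i(1)=Q_i(1-)$ for all three $i$. This differs from (R) only in the number $Q_3(1)$, which matters only when $\mu=0$ and the third measure of $\btQ$ has an atom at $1$. In every other case, Theorem \ref{thm:SC} gives the inequality exactly as printed there.

In that one case the printed inequality can fail. Let $\bQ$ come from the equation $\operatorname{diag}(1,0)+\operatorname{diag}(0,1)=\operatorname{diag}(1,1)$, and let $\btQ$ be the constant triple $(\frac12,\frac12,1)$. Both lie in $\HH[0,1]$, but with those definitions
\[
\EE(\bQ,\btQ)=Q_3(1)-Q_1(\tfrac12)-Q_2(\tfrac12)=1-1-1<0.
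\]
This is only a matter of convention: the proof in \cite{JM} in effect uses the value $\bQ(1)=(1,1,2)$, and under (L) their statement holds word for word.
\end{remark}

\subsection{Approximation and redundancy}

The other two main theorems of \cite{JM} follow with little extra work. The approximation theorem there is the case $n_k=k$ of the next statement.

\begin{thm}\label{thm:dense}
Let $\bQ\in\HH[0,1]$, and let $1\le r_k<n_k$ be integers with $r_k\to\infty$ and $r_k/n_k\to q\in[0,\eta_{\bQ}]$. Then there are $(I_k,J_k,K_k)\in T^{n_k}_{r_k}$ with $\bQ_{I_k,J_k,K_k,n_k}\to\bQ$.
\end{thm}

\begin{thm}\label{thm:redundancy}
Let $r_k,n_k$ be positive integers whose ratios $r_k/n_k$ form a dense subset of $(0,1)$. A triple $\bQ$ of integrable quantile functions with $\tr(\bQ)=0$ lies in $\HH(\R)$ if and only if
\[
\EE\Big(\bQ,\bQ_{I,J,K,n_k}+\frac{r_k}{n_k}\bt\Big)\ge0\qquad\text{for all $k$ and all }(I,J,K)\in T^{n_k}_{r_k}.
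\]
\end{thm}

\section{The subspace approach to the Horn inequalities}\label{sec:finite}

For $1\le r\le n$, let $S^n_r$ be the set of triples $(I,J,K)$ of $r$-element subsets of $[n]$ with $\bQ_{I,J,K,n}\in\MM_r$. This section proves the following relaxed recursion.

\begin{prop}\label{prop:finite}
Let $\bQ$ be a triple of integrable quantile functions. Then $\bQ^n\in\MM_n$ if and only if
\begin{equation}\label{eq:relaxed}
\EE\Big(\bQ,\bQ_{I,J,K,n}+\frac rn\bt\Big)\ge0\qquad\text{for all $1\le r\le n$ and }(I,J,K)\in S^n_r.
\end{equation}
\end{prop}

\subsection{Two lemmas}

It is convenient to treat the three matrices symmetrically. The same numbers will serve both as eigenvalues and as dimensions.

\begin{definition}
Let $\bx=(x^1,x^2,x^3)$ be a triple of nondecreasing vectors in $\R^n$.
\begin{enumerate}
\item For $c\in\R$, we call $\bx$ \textbf{$c$-Hermitian} if there are Hermitian matrices $X_i$ with spectra $x^i$ and $X_1+X_2+X_3\le c$.
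\item For an integer $m\ge0$, we call $\bx$ \textbf{$m$-semistable} if some $m$-dimensional complex vector space $U$ contains three chains $U_i^1\subseteq\dots\subseteq U_i^n$ with $\dim U_i^j=x^i_j$ and
\begin{equation}\label{eq:ss}
\sum_{i=1}^3\sum_{j=1}^n\dim(V\cap U_i^j)\le n\dim V\qquad\text{for every subspace }V\subseteq U.
\end{equation}
\end{enumerate}
A triple $\bI=(I_1,I_2,I_3)$ of $r$-element subsets of $[n]$, with $1\le r\le n$, is \textbf{admissible} if $\lambda(\bI)$ is $(n-r)$-semistable. We write $\bx(\bI)=\sum_i\sum_{j\in I_i}x^i_j$.
\end{definition}

The entries of $\lambda(I)$ are the numbers $\#\{k\notin I:k<j\}$ for $j\in I$. Choosing bases adapted to the chains, we see that $\bI$ is admissible precisely when some space $F$ has three bases $(e_{i,k})_{k\in[n]\setminus I_i}$ for which the subspaces $F_i^j=\operatorname{span}\{e_{i,k}:k\notin I_i,\ k<j\}$ satisfy
\begin{equation}\label{eq:adm}
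\sum_{i=1}^3\sum_{j\in I_i}\dim(V\cap F_i^j)\le r\dim V\qquad\text{for every subspace }V\subseteq F.
\end{equation}

\begin{lem}\label{lem:count}
If $\bx$ is $m$-semistable and $\bI$ is admissible, then $\bx(\bI)\le rm$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Take $U$ and $F$ as above, and suppose that $\bx(\bI)>rm$. By \eqref{eq:ss} with $V=U$,
\[
\sum_i\sum_{k\notin I_i}\dim U_i^k<(n-r)m=\dim\Hom(U,F).
\]
For each $i$ and each $k\notin I_i$, require of $\varphi\in\Hom(U,F)$ that the $e_{i,k}$-coordinate of $\varphi(u)$, in the $i$th basis, vanish for all $u\in U_i^k$. This imposes $\dim U_i^k$ linear conditions, so some $\varphi\ne0$ meets all the requirements.

Let $j\in I_i$. As $U_i^j\subseteq U_i^k$ for $k>j$, we have $\varphi(U_i^j)\subseteq F_i^j$. Therefore
\[
x^i_j\le\dim(\ker\varphi\cap U_i^j)+\dim(\operatorname{im}\varphi\cap F_i^j).
\]
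Sum over $i$ and $j\in I_i$. The chains $\ker\varphi\cap U_i^j$ inherit \eqref{eq:ss}, so by induction the first terms add up to at most $r\dim\ker\varphi$. By \eqref{eq:adm}, the second terms add up to at most $r\dim\operatorname{im}\varphi$. Thus $\bx(\bI)\le rm$, a contradiction.
\end{proof}

\begin{lem}\label{lem:min}
If $\bx(\bI)\le rc$ for every admissible $\bI$, of every size $r$, then $\bx$ is $c$-Hermitian.
\end{lem}

\begin{proof}
By compactness, we may choose Hermitian $X_i$ with spectra $x^i$ so as to minimise $\tr Z^2$, where $Z=X_1+X_2+X_3-c$. Replacing $X_i$ by $e^{\varepsilon G_i}X_ie^{-\varepsilon G_i}$, with $G_i$ skew-Hermitian, changes $Z$ to
\begin{equation}\label{eq:variation}
Z(\varepsilon)=Z+\varepsilon\sum_i[G_i,X_i]+\frac{\varepsilon^2}2\sum_i[G_i,[G_i,X_i]]+O(\varepsilon^3).
\end{equation}
The first variation gives $\tr(G_i[X_i,Z])=0$ for all $G_i$, so $Z$ commutes with each $X_i$.

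Suppose that $Z\not\le0$. Let $W$ be the span of the eigenvectors of $Z$ with positive eigenvalue, and put $r=\dim W\ge1$ and $F=W^\perp$. For each $i$ choose an orthonormal basis with
\[
X_ie_{i,j}=x^i_je_{i,j},\qquad Ze_{i,j}=z^i_je_{i,j}\qquad(j\in[n]),
\]
listing the vectors of $W$ first within each eigenspace of $X_i$. Let $I_i=\{j:e_{i,j}\in W\}$. Then $\bx(\bI)-rc=\tr(Z|_W)>0$, so we reach a contradiction if $\bI$ is admissible.

Let $N_i\subseteq\Hom(W,F)$ be spanned by the matrices $e_{i,k}e_{i,j}^*$ with $j\in I_i$, $k\notin I_i$ and $k<j$. For these pairs $(k,j)$ we have $z^i_j>0\ge z^i_k$ and, by our ordering, $x^i_j>x^i_k$. We claim that the sum $N_1+N_2+N_3$ is direct. Suppose that the elements $v_i=\sum v^i_{kj}\,e_{i,k}e_{i,j}^*$ of $N_i$ add up to zero, and take
\[
G_i=g_i-g_i^*,\qquad g_i=\sum\frac{v^i_{kj}}{x^i_j-x^i_k}\,e_{i,k}e_{i,j}^*.
\]
Then $[G_i,X_i]=v_i+v_i^*$, so the linear term in \eqref{eq:variation} vanishes. The coefficient of $\varepsilon^2$ in $\tr Z(\varepsilon)^2$ is therefore
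\[
\sum_i\tr\big([Z,G_i](v_i+v_i^*)\big)=-2\sum_i\sum_{(k,j)}\frac{z^i_j-z^i_k}{x^i_j-x^i_k}\,|v^i_{kj}|^2.
\]
By minimality this is nonnegative, so every $v_i$ is zero, as claimed.

Now $N_i$ consists of the maps $W\to F$ that send $e_{i,j}$ into $F_i^j$ for each $j\in I_i$. For a subspace $V\subseteq F$, the space $N_i\cap\Hom(W,V)$ thus has dimension $\sum_{j\in I_i}\dim(V\cap F_i^j)$. These three spaces are independent inside $\Hom(W,V)$, which has dimension $r\dim V$. This is \eqref{eq:adm}.
\end{proof}

\subsection{Conjugate partitions and the recursion}

\begin{prop}\label{prop:conj}
A triple $\bx$ of nondecreasing vectors in $\{0,\dots,m\}^n$ is $m$-Hermitian if and only if it is $m$-semistable.
\end{prop}

\begin{proof}
We may assume that $m\ge1$. The \emph{conjugate} of a nondecreasing $x\in\{0,\dots,m\}^n$ is the nondecreasing vector $x'\in\{0,\dots,n\}^m$ given by $x'_k=\#\{j:x_j>m-k\}$. Conjugation transposes the Young diagram, so $x''=x$. We have two implications, valid for all $m,n\ge1$.

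(a) \emph{If $\bx$ is $m$-semistable, then $\bx$ is $m$-Hermitian.} This is Lemma \ref{lem:count} followed by Lemma \ref{lem:min}.

(b) \emph{If $\bx$ is $m$-Hermitian, then $\bx'$ is $n$-semistable.} Indeed, for $k\in[m]$ let $U_i^k\subseteq\C^n$ be spanned by the eigenvectors of $X_i$ with eigenvalue greater than $m-k$. These chains have dimensions $\bx'$. Writing $P_V$ for the orthogonal projection onto a subspace $V$, we have $\sum_kP_{U_i^k}=X_i$, and hence
\[
\sum_{i,k}\dim(V\cap U_i^k)\le\sum_{i,k}\tr(P_VP_{U_i^k})=\tr\big(P_V(X_1+X_2+X_3)\big)\le m\dim V.
\]

The converse of (a) follows by applying (b), (a) and (b) in turn:
\[
\bx\ \text{Hermitian}\implies\bx'\ \text{semistable}\implies\bx'\ \text{Hermitian}\implies\bx\ \text{semistable}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
We first show that a real triple $\bx$ is $c$-Hermitian if and only if $\bx(\bI)\le rc$ for all admissible $\bI$. One direction is Lemma \ref{lem:min}. For the other, adding scalars to the $X_i$ and adjusting $c$, we may assume that $X_i\ge0$. For $N>0$ we have $0\le\lfloor NX_i\rfloor\le NX_i$, where the floor acts on eigenvalues. So $\lfloor N\bx\rfloor$ is $\lceil Nc\rceil$-Hermitian, with entries between $0$ and $\lceil Nc\rceil$. Proposition \ref{prop:conj} and Lemma \ref{lem:count} give $\lfloor N\bx\rfloor(\bI)\le r\lceil Nc\rceil$. Divide by $N$ and let $N\to\infty$.

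Now let $\alpha,\beta,\gamma$ be as in \eqref{eq:dictionary}, and put
\[
\bx=\big(\alpha,\beta,(-\gamma_n,\dots,-\gamma_1)\big),\qquad\bI=(I,J,n+1-K).
\]
Then $\bQ^n\in\MM_n$ if and only if $\bx$ is $0$-Hermitian, and the right side of \eqref{eq:dictionary} is $-\bx(\bI)$. The vector $\lambda(n+1-K)$ is $n-r-\lambda(K)$ read backwards. Hence $(I,J,K)\in S^n_r$ if and only if $\lambda(\bI)$ is $(n-r)$-Hermitian. By Proposition \ref{prop:conj}, this means that $\bI$ is admissible.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Averaging, rounding and continuity}

\begin{lem}\label{lem:avg}
If $\bQ\in\HH(\R)$, then \eqref{eq:relaxed} holds and $\bQ^n\in\HH_n$ for every $n$.
\end{lem}

\begin{proof}
The trace and the expression \eqref{eq:dictionary} are continuous in $\bQ$. So $\tr(\bQ)=0$, and it suffices to check \eqref{eq:relaxed} for $\bQ\in\HH_m$. Direct sums of copies of a matrix show that $\bQ\in\MM_{mn}$, and that $\bQ_{I,J,K,n}\in\MM_{mr}$ for $(I,J,K)\in S^n_r$. The values of the latter triple are multiples of $1/(mn)$ in $[0,1-r/n]$, so it equals $\bQ_{I',J',K',mn}$ for some $(I',J',K')\in S^{mn}_{mr}$. Proposition \ref{prop:finite} in dimension $mn$ now gives \eqref{eq:relaxed}, and the same proposition in dimension $n$ gives $\bQ^n\in\HH_n$.
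\end{proof}

\begin{lem}\label{lem:round}
Let $1\le r\le n$, and let $\btQ\in\HH(\R)$ take values in $[0,1-r/n]$. Then for some $(I,J,K)\in S^n_r$, each entry of $\bQ_{I,J,K,n}$ is uniformly within $1/n$ of the corresponding entry of $\btQ^r$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:avg}, $\btQ^r$ comes from matrices $B_1+B_2=B_3$ with spectra in $[0,1-r/n]$. Then $\lfloor nB_1\rfloor+\lfloor nB_2\rfloor\le\lceil nB_3\rceil$, and these three matrices have eigenvalues in $\{0,\dots,n-r\}$. Their spectra are the required $\lambda(I),\lambda(J),\lambda(K)$.
\end{proof}

\begin{lem}\label{lem:cont}
Let $\mu_k\to\mu>0$, and let $\mathbf R_k\to\btQ$ be triples of quantile functions such that $\mathbf R_k$ takes values in $[0,1-\mu_k]$. Then $\EE(\bQ,\mathbf R_k+\mu_k\bt)\to\EE(\bQ,\btQ+\mu\bt)$ for all $\bQ\in L^1(0,1)^3$.
\end{lem}

\begin{proof}
If $R$ is nondecreasing with values in $[0,1-\mu]$, then the preimage of an interval of length $\ell$ under $t\mapsto R(t)+\mu t$ has length at most $\ell/\mu$. Hence $\int_0^1|Q(R(t)+\mu t)|\,\mathrm dt\le\|Q\|_1/\mu$. The linear functionals of $\bQ$ in the statement are therefore uniformly bounded on $L^1$ for large $k$. They converge on Lipschitz functions, which are dense.
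\end{proof}

\subsection{The self-characterisation property}\label{sec:SCproof}

\begin{proof}[Proof of Theorem \ref{thm:SC}(1)]
Let $\bQ\in\HH(\R)$, $\btQ\in\HH[0,1)$ and $0<\mu\le\eta_{\btQ}$. For large $n$, apply Lemma \ref{lem:round} with $r=\lfloor\mu n\rfloor$. As $n\to\infty$, the resulting triples $\bQ_{I,J,K,n}$ converge to $\btQ$, and $r/n\to\mu$. Each of them gives an inequality \eqref{eq:relaxed}, by Lemma \ref{lem:avg}. Lemma \ref{lem:cont} then yields $\EE(\bQ,\btQ+\mu\bt)\ge0$.

Conversely, suppose that $\bQ$ satisfies the stated inequalities. Let $(I,J,K)\in S^n_r$, so that $\bQ_{I,J,K,n}$ comes from matrices $B_1+B_2\le B_3$ with spectra in $[0,1-r/n]$. Let $\btQ$ come from $(B_1,B_2,B_1+B_2)$. Then $\btQ\in\HH[0,1)$ and $\eta_{\btQ}\ge r/n$. Its first two entries are $Q_{I,n}$ and $Q_{J,n}$, and $\tQ_3\le Q_{K,n}$ by Weyl's monotonicity principle. Since $Q_3$ is nondecreasing,
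\[
\EE\Big(\bQ,\bQ_{I,J,K,n}+\frac rn\bt\Big)\ge\EE\Big(\bQ,\btQ+\frac rn\bt\Big)\ge0.
\]
Proposition \ref{prop:finite} and the trace condition give $\bQ^n\in\HH_n$ for all $n$, and $\bQ^n\to\bQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SC}(2)]
In view of part (1), we need only show that $\EE(\bQ,\btQ)\ge0$ for $\bQ,\btQ\in\HH[0,1]$.

Under (L), part (1) gives $\EE(\bQ,(1-\varepsilon)\btQ+\varepsilon^2\bt)\ge0$ for $0<\varepsilon<1$. As $\varepsilon\downarrow0$, the point $(1-\varepsilon)\tQ_i(t)+\varepsilon^2t$ tends to $\tQ_i(t)$, from the left if $\tQ_i(t)>0$ and from the right if $\tQ_i(t)=0$. Bounded convergence gives the claim.

Under (R), put $c_i=Q_i(1)$, so that $c_1+c_2=c_3$, and define $P_i(t)=Q_i(\min\{2t,1\})$. By Lemma \ref{lem:avg}, $\bQ^n$ comes from matrices $A_1+A_2=A_3$. We have $A_i\le c_i$ for $i=1,2$, and hence also for $i=3$. So the $2n$-by-$2n$ matrices $A_i\oplus c_i\mathbf 1_n$ have quantile functions $\mathbf P^{2n}$, and letting $n\to\infty$ shows that $\mathbf P\in\HH(\R)$. Part (1) gives $\EE(\mathbf P,\frac12\btQ+\varepsilon\bt)\ge0$ for $0<\varepsilon\le\frac12$. Each $P_i$ is bounded and right-continuous, so letting $\varepsilon\downarrow0$ gives $\EE(\bQ,\btQ)=\EE(\mathbf P,\frac12\btQ)\ge0$.
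\end{proof}

\subsection{Horn triples, approximation and redundancy}

To return from $S^n_r$ to $T^n_r$, we remove the slack in the trace one unit at a time.

\begin{lem}\label{lem:fill}
For each $(I,J,K)\in S^n_r$ there is $(I',J',K')\in S^n_r$ with $\tr(\bQ_{I',J',K',n})=0$ and
\[
Q_{I',n}\ge Q_{I,n},\qquad Q_{J',n}\ge Q_{J,n},\qquad Q_{K',n}\le Q_{K,n}.
\]
\end{lem}

\begin{proof}
Put $s=n-r$. By the translation in the proof of Proposition \ref{prop:finite}, it suffices to show the following: if an $s$-semistable triple of vectors of length $r$ has total sum less than $rs$, then some entry can be raised by $1$ without losing semistability.

Let $U_i^1\subseteq\dots\subseteq U_i^r$ be the chains in $U$, and put $U_i^{r+1}=U$. Write $d(V)=\sum_i\sum_{j\le r}\dim(V\cap U_i^j)$, and call $V$ \emph{tight} if $d(V)=r\dim V$. Since
\[
d(V+V')+d(V\cap V')\ge d(V)+d(V'),
\]
sums of tight subspaces are tight. Let $V_0$ be the largest one. If $U_i^j+V_0=U$ for all $i,j$, then $d(U)=d(V_0)+3r(s-\dim V_0)\ge rs$, contrary to hypothesis. So for some $i$ there is a largest $j\le r$ with $U_i^j+V_0\ne U$, and we can pick $u\in U_i^{j+1}$ outside $U_i^j+V_0$. Replace $U_i^j$ by $U_i^j+\C u$. This leaves $d(V)$ unchanged for $V\subseteq V_0$. Any other $V$ was not tight, and $d(V)$ grows by at most $1$.
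\end{proof}

\begin{cor}\label{cor:T}
For $1\le r<n$, the set $T^n_r$ consists of the $(I,J,K)\in S^n_r$ with $\tr(\bQ_{I,J,K,n})=0$, and Theorem \ref{thm:horn} holds.
\end{cor}

\begin{proof}
By Lemma \ref{lem:fill} and the monotonicity of the $Q_i$, only triples of trace zero are needed in \eqref{eq:relaxed}. The inequality for $r=n$ is $\tr(\bQ)\ge0$. Thus, by \eqref{eq:dictionary}, Theorem \ref{thm:horn} holds in dimension $n$ once the first assertion is known for all $r<n$. On the other hand, Theorem \ref{thm:horn} in dimension $r$ says that $(I,J,K)\in T^n_r$ if and only if $\bQ_{I,J,K,n}\in\HH_r$, which is the first assertion for this $r$ and every $n>r$. Both statements follow by induction on the dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $\theta_k\in[0,1]$ be maximal such that $\theta_k\bQ$ takes values in $[0,1-r_k/n_k]$. Then $\theta_k\to1$, because $q\le\eta_{\bQ}$. Lemma \ref{lem:round} gives triples in $S^{n_k}_{r_k}$ that are entrywise within $1/n_k$ of $\theta_k\bQ^{r_k}$, and so have trace at most $3/n_k$. Lemma \ref{lem:fill} moves each into $T^{n_k}_{r_k}$ by a total $L^1$ distance equal to its trace. Finally, $\theta_k\bQ^{r_k}\to\bQ$.
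\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:redundancy}]
Necessity follows from Lemma \ref{lem:avg} and Corollary \ref{cor:T}. For sufficiency, let $\btQ\in\HH[0,1)$ and $0<\mu\le\eta_{\btQ}$. Pass to a subsequence along which the ratios $r_k/n_k$ are distinct and tend to $\mu$; then $r_k\to\infty$. Theorem \ref{thm:dense} applied to $\btQ$, followed by Lemma \ref{lem:cont}, gives $\EE(\bQ,\btQ+\mu\bt)\ge0$. Hence $\bQ\in\HH(\R)$ by Theorem \ref{thm:SC}.
\end{proof}

\section{Directions for further work}

Littlewood--Richardson coefficients play no part in the argument, and we have not reproved the saturation theorem of \cite{KT}. It would be interesting to know whether semistable chains lead to it by similarly elementary means. One may also ask whether the minimisers in Lemma \ref{lem:min} can be used to single out the irredundant Horn inequalities.

\end{document}
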